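\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\tU}{\tilde U}
\newcommand{\pf}{\noindent{\it Proof}: }
\newcommand{\epf}{\hfill$\square$\medskip}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\title{Auxiliary operators and a criterion for separation of variables in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For commuting operators $H_1,\dots,H_n$ we study the equation
$[H_a,U_b]=[H_b,U_a]$ for commuting auxiliary operators $U_a$. Lisitsyn and
Shapovalov found, for $n=2$, that it has a solution when the variables
separate. We prove that the existence of {\it two} solutions in general
position is necessary and sufficient for separation.

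The criterion holds in every dimension. It covers differential operators of
arbitrary orders, and difference operators with rational, trigonometric or
elliptic coefficients and any finite set of shifts. The separated variables and
the St\"ackel matrix need not be known beforehand: they come from the
eigenvectors of the Jacobian of one solution with respect to the other. The
criterion carries over to separation by integral transformations.

We also describe all solutions for a separable system, and show by examples
that one solution is not enough.
\end{abstract}

\section{Introduction}\label{Int}

The subject of this paper is a system of commuting linear equations
\begin{equation}\label{sys}
H_a\psi=\epsilon_a\psi,\qquad [H_a,H_b]=0,\qquad a,b=1,\dots,n,
\end{equation}
in $n\ge2$ variables. We ask when it admits separation of variables (SoV),
either after a change of coordinates or after an integral transformation.

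By SoV we mean a reduction of (\ref{sys}) to the form
\begin{equation}\label{st}
\sum_a\Phi_{ia}(V_i)H_a=\rho\,D_i\,\rho^{-1},\qquad i=1,\dots,n,
\end{equation}
where $\Phi$ is an invertible (St\"ackel) matrix, $\rho$ is a function, and
$D_i$ involves only the variable $V_i$. The solutions are then spanned by
products $\rho\prod_i\psi_i(V_i)$. Precise definitions are given in
Section~\ref{OE}. In the conventional SoV the $D_i$ are differential operators.
In Sklyanin's functional Bethe ansatz (FBA) \cite{Skl} they are difference
operators, and the $V_i$ are eigenvalues of commuting operators.

Lisitsyn and Shapovalov \cite{LS} noticed a feature common to the two cases. For
$n=2$ they showed that the conventional SoV of second order operators, and the
FBA for the Yangian of $gl(2)$, both yield commuting auxiliary operators subject
to one linear commutator equation. They proposed to use the joint eigenfunctions
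of these operators as the kernel of a separating transformation. They left three
problems open:
\begin{enumerate}
\item a sufficient condition for SoV in terms of auxiliary operators;
\item the form of the equation for $n\ge3$;
\item the structure of its solutions.
\end{enumerate}

The passage from (\ref{st}) to commuting operators is well understood
\cite{BT,ER,KrM}. The converse is harder, and the results known to us fall into
three groups.

For operators and Hamiltonians of the second order there are invariant criteria
in terms of Killing tensors \cite{Eis,Sh,KM,BCR}. Agafonov and Matveev \cite{AM}
removed an independence assumption from the classical criterion. Bolsinov,
Konyaev and Matveev \cite{BKM} extended the St\"ackel description to Killing
tensors that commute but are not diagonalizable. For equations of higher order
there are conditions of Levi-Civita type, due to Kalnins and Miller, which test
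a given coordinate system; see \cite{CJM}.

In classical mechanics, separation by general canonical transformations is
characterized by a Nijenhuis tensor \cite{FP} or by Haantjes tensors \cite{TT} on
the phase space. The closest work to ours is Magri's method of Kowalewski
conditions \cite{Mag}, which imposes first order equations on the coefficients of
a separating polynomial.

For quantum systems with difference equations, the separation is usually
constructed from an $R$-matrix algebra \cite{Skl}.

We know of no earlier coordinate-free necessary and sufficient condition for
differential operators of arbitrary order or for difference operators. Such a
condition is proved here. The $n$-dimensional equation is (\ref{aux}) below.
Theorem~\ref{T1} lists its solutions for a separable system.
Theorems~\ref{T2} and~\ref{T3}, the main results, show that two solutions in
general position force separation. Theorem~\ref{T4} transfers the criterion to
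integral transformations.

Some ingredients are borrowed. For second order symbols, the first stage of the
induction in Theorem~\ref{T2} parallels the computations of \cite{KM,AM}. The link
between separable potentials and conservation laws is due to Ferapontov and Fordy
\cite{FF}. We treat a pair of solutions as a system of conservation laws, and the
geometry that results is that of Temple's systems with straight characteristic
curves \cite{Tem}.

\section{Operator equation and the criterion of separation}\label{OE}

We write $H=(H_a)$ and $U=(U_a)$ as columns. For a row of functions $\varphi$ put
$\varphi\cdot H=\sum_a\varphi_aH_a$. For columns of operators and columns of
functions, respectively, put
$$
\langle A,B\rangle_{ab}=[A_a,B_b]-[A_b,B_a],\qquad
(v\wedge w)_{ab}=v_aw_b-v_bw_a .
$$
The bracket $\langle\,,\rangle$ is symmetric, and $\langle H,H\rangle=0$. The
auxiliary operators are defined by
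\begin{equation}\label{aux}
\langle H,U\rangle=0,\qquad [U_a,U_b]=0 .
\end{equation}
Equivalently, the operators $H_a+sU_a$ commute for every constant $s$. For $n=2$
this is the equation of \cite{LS}, written there for the pair $(U_2,-U_1)$.

In this section the $U_a$ are functions of $z=(z_1,\dots,z_n)$, and all the $H_a$
belong to one of two classes.

\medskip\noindent
{\bf (D)} Differential operators of any order with holomorphic coefficients. The
statements are local, and we shrink the domain when convenient. The proofs also
apply to real smooth coefficients if the eigenvalues $\la_i$ below are real.

\medskip\noindent
{\bf ($\Delta$)} Finite sums $\sum_\gamma h_\gamma T^\gamma$, where
$\gamma\in\Z^n$ and $T^\gamma f(z)=f(z+\hbar\gamma)$. All functions lie in the
field $\F$ generated by the $z_a$, or by the $e^{z_a}$, or by the $\wp(z_a)$ and
$\wp'(z_a)$. We assume that $\hbar\ne0$ and, in the last two cases, that no nonzero
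integer multiple of $\hbar$ is a period.

\medskip
Write $\pa_\gamma=\sum_a\gamma_a\pa/\pa z_a$. For $f\in\F$ and $\gamma\in\Q^n$,
\begin{equation}\label{per}
f(z+\hbar\gamma)=f(z)\quad\Longrightarrow\quad\pa_\gamma f=0 .
\end{equation}
Indeed, we may replace $\gamma$ by an integer multiple in $\Z^n$. Then
$s\mapsto f(z+s\gamma)$ is a rational function on a rational or elliptic curve,
and it takes one value at infinitely many points.

We call $H$ {\it nondegenerate} if $\varphi\cdot H$ is not a multiplication
operator for any nonzero row $\varphi$ (on any open set, in class (D)). This is a
minimal requirement. If $\varphi\cdot H=\chi$ is a function, then (\ref{sys}) gives
$(\varphi\cdot\epsilon-\chi)\psi=0$, and $\psi=0$ for generic $\epsilon$.

A system of class (D) is {\it separable} if there are coordinates $V_p$, an integer
$0\le d\le n$, a nonvanishing function $\rho$ and an invertible matrix with rows
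$\Phi_p$ such that
\begin{equation}\label{sepD}
\Phi_p\cdot H=\rho\,D_p(V_p,\pa_p)\,\rho^{-1},\qquad \pa_p=\pa/\pa V_p ,
\end{equation}
and the following holds.
\begin{itemize}
\item For $p\le d$, the row $\Phi_p$ depends only on $V_p$, and $D_p$ has order at
least 2.
\item For $p>d$, we have $D_p=\pa_p$ and $\Phi_p=\pa_py$, where $y$ is a row of
functions of $V_{d+1},\dots,V_n$.
\end{itemize}
The solutions of (\ref{sys}) are then spanned by
$\rho\,e^{y\cdot\epsilon}\prod_{p\le d}\psi_p(V_p)$, where
$D_p\psi_p=(\Phi_p\cdot\epsilon)\psi_p$. Every system (\ref{st}) with differential
operators $D_i$ of positive order can be written in this way. Conversely, for
$d\ge n-1$ the form (\ref{sepD}) is exactly (\ref{st}). For smaller $d$ the first
order equations may be coupled, but the exponential solves them explicitly.

A system of class ($\Delta$) is {\it separable} if
\begin{equation}\label{sepDel}
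\Phi_p(V_p)\cdot H=\sum_k a_{pk}(V_p)\,Y_p^{\,k},\qquad
Y_p=b_pT^{\gamma_p},\qquad [Y_p,Y_s]=0 .
\end{equation}
Here the $V_p$ are independent linear forms with integer coefficients,
$\det\Phi\ne0$, $b_p\in\F\setminus\{0\}$, the shift $\gamma_p\ne0$ changes only
$V_p$, and each sum has a term with $k\ne0$. On a generic lattice
$z^0+\hbar\sum_p\Z\gamma_p$ the recursions $Y_p\rho=\rho$ are compatible, because the
$Y_p$ commute. They give $Y_p=\rho\,T^{\gamma_p}\rho^{-1}$, so (\ref{sepDel}) is
(\ref{st}) with difference operators $D_p$.

Finally, two columns of functions $U,\tU$ are {\it in general position} if, at a
generic point, $U$ is a coordinate system and the matrix
$$
L=\pa\tU/\pa U
$$
has $n$ distinct eigenvalues.

\begin{teo}\label{T1}
Let $H$ be separable. The solutions of (\ref{aux}) in functions are exactly the
columns $U=\Phi^{-1}q$, where
\begin{itemize}
\item in class {\rm(D)}, $q_p=q_p(V_p)$ for $p\le d$, and
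$q_p=\pa_pF(V_{d+1},\dots,V_n)$ for $p>d$, with one function $F$;
\item in class {\rm($\Delta$)}, $q_p=q_p(V_p)$ for all $p$.
\end{itemize}
Among them there is a pair in general position.
\end{teo}

\pf Put $S_p=\Phi_p\cdot H$ and $q_p=\Phi_p\cdot U$. Then
$$
\sum_{a,b}\Phi_{pa}\Phi_{sb}[H_a,U_b]=[S_p,q_s]-[S_p,\Phi_s]\cdot U .
$$
For $p\ne s$ we have $[S_p,\Phi_s]=[S_s,\Phi_p]$, since both sides vanish or both
equal $\pa_p\pa_sy$. Hence (\ref{aux}) is equivalent to
$$
[S_p,q_s]=[S_s,q_p],\qquad p\ne s .
$$

In class (D), let $p\le d$. The left side has positive order in $\pa_p$ unless
$\pa_pq_s=0$, and the right side does not contain $\pa_p$. So $\pa_pq_s=0$, and
then $\pa_sq_p=0$. For $p,s>d$ the equation reads $\pa_pq_s=\pa_sq_p$.

In class ($\Delta$) the two sides consist of nonzero shifts in different
directions, so both vanish. By (\ref{per}), $q_s$ does not depend on $V_p$.

To get a pair, take $q_p=\theta(V_p)-\theta(V_p^0)$ and $\tilde q_p=p\,q_p$. Here
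$V^0$ is a generic point, $\theta(v)=v$ in class (D), and $\theta(v)$ is $v$, $e^v$
or $\wp(v)$ in class ($\Delta$). At $V^0$ we have $U=\tU=0$, hence $\Phi\,dU=dq$
and $\Phi\,d\tU=d\tilde q$. The eigenvalues of $L$ at this point are $1,\dots,n$.
\epf

For the converse we need some preparation. Let $U,\tU$ be in general position.
Denote by $\la_i$ the eigenvalues of $L$, by $r_i$ its eigenvectors, and by $\ell_i$
the dual rows, $\ell_i\cdot r_j=\delta_{ij}$. Define vector fields $X_i$ and
functions $\Gamma^k_{ij}$ by
$$
X_iU=r_i,\qquad \Gamma^k_{ij}=\ell_k\cdot X_ir_j .
$$
Then $X_i\tU=\la_ir_i$ and $[X_i,X_j]=\sum_k(\Gamma^k_{ij}-\Gamma^k_{ji})X_k$.
Applying the last equality to $\tU$ gives
\begin{equation}\label{cod}
(\la_j-\la_k)\Gamma^k_{ij}=(\la_i-\la_k)\Gamma^k_{ji}
\qquad\mbox{for distinct } i,j,k .
\end{equation}
Also, for any rows of functions $\Phi_p,\Phi_s$, the commutativity of the $H_a$
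implies that $S_p=\Phi_p\cdot H$ and $S_s=\Phi_s\cdot H$ satisfy
\begin{equation}\label{com}
[S_p,S_s]=[S_p,\Phi_s]\cdot H-[S_s,\Phi_p]\cdot H .
\end{equation}

\begin{lem}\label{L1}
Fix $k$ and suppose that $\Gamma^k_{ij}=0$ for all $i,j\ne k$. Let $\Phi_k$ be the
row $\ell_k$ divided by one of its nonzero entries. Then $\Phi_k$, $\Phi_k\cdot U$
and $\Phi_k\cdot\tU$ are annihilated by all $X_i$ with $i\ne k$. The same is true of
\begin{equation}\label{coord}
V_k=\Phi_k\cdot\bigl(U-U(z^0)\bigr),
\end{equation}
and $dV_k\ne0$ at the point $z^0$.
\end{lem}

\pf For $i,j\ne k$ we have $(X_i\Phi_k)\cdot r_j=-\Phi_k\cdot X_ir_j=0$. So
$X_i\Phi_k$ is proportional to $\Phi_k$, and it vanishes because one entry of
$\Phi_k$ is 1. The rest follows from $\Phi_k\cdot r_i=0$ and
$X_kV_k(z^0)=\Phi_k\cdot r_k\ne0$.
\epf

\begin{lem}\label{L2}
Let $S_p=\sum_{k\le m_p}s_{pk}(V)\pa_p^k$, $p=1,\dots,n$, be commuting operators with
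$m_p\ge1$ and nonvanishing leading coefficients. Then there is a function $\rho$
such that the coefficients of $\rho^{-1}S_p\rho$ depend only on $V_p$. If
$S_p=\pa_p+s_{p0}$, then $\rho^{-1}S_p\rho=\pa_p$.
\end{lem}

\pf Put $\sigma_p=\sum_ks_{pk}\eta_p^k$. For $p\ne s$ the equation $[S_p,S_s]=0$ reads
$$
\sum_{j\ge1}\frac1{j!}\left(\pa_{\eta_p}^j\sigma_p\;\pa_p^j\sigma_s
-\pa_{\eta_s}^j\sigma_s\;\pa_s^j\sigma_p\right)=0 .
$$
The coefficient of $\eta_p^{m_p}\eta_s^{m_s-1}$ shows that $s_{pm_p}$ does not depend
on $V_s$. Dividing by it preserves commutativity, so we may take all $S_p$ monic. The
coefficient of $\eta_p^{m_p-1}\eta_s^{m_s-1}$ then shows that the form
$\omega=\sum_ps_{p,m_p-1}\,dV_p/m_p$ is closed. Conjugation by
$\rho=\exp(-\int\omega)$ removes all the coefficients $s_{p,m_p-1}$. After that, the
coefficient of $\eta_p^{m_p-1}$ is $m_p\pa_p\sigma_s$, so $\pa_p\sigma_s=0$.
\epf

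\begin{teo}\label{T2}
Let $H$ be a nondegenerate system of class {\rm(D)}. If (\ref{aux}) has two solutions
in general position, then $H$ is separable near every point of a dense open set. The
rows $\Phi_k$ and the variables $V_k$ with $k\le d$ are given by Lemma~\ref{L1},
applied to those left eigenvectors of $L$ for which $\ell_k\cdot H$ has order at
least 2.
\end{teo}

\pf Let $\xi_i$ be the symbol of $X_i$. We write $v\parallel r$ if $v$ is a multiple
of $r$.

\medskip
{\it Step 1. Two facts about the linear equations.}

(a) Let $G$ be a column of operators of order at most $\mu$, $\mu\ge1$, with
$\langle G,U\rangle=\langle G,\tU\rangle=0$. Write its symbol of order $\mu$ as
$\sum_ig_i(\xi)r_i$. The leading terms of the two equations are
$$
\sum_{i,j}\frac{\pa g_i}{\pa\xi_j}\,r_i\wedge r_j=0,\qquad
\sum_{i,j}\la_j\frac{\pa g_i}{\pa\xi_j}\,r_i\wedge r_j=0 .
$$
Hence $(\la_j-\la_i)\,\pa g_i/\pa\xi_j=0$, and the symbol has the form
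$\sum_ic_i\xi_i^\mu r_i$.

(b) Let $D$ be a polynomial in $X_i$ with functions as coefficients, and let $Z$ be a
column of functions. If $X_ir_i\parallel r_i$ and $X_iZ\parallel r_i$, then
$\langle r_iD,Z\rangle=0$. Indeed, $[D,Z]=\sum_{k\ge1}(X_i^kZ)D^{(k)}$ with scalar
operators $D^{(k)}$, and every $X_i^kZ$ is a multiple of $r_i$.

\medskip
{\it Step 2. Lowering the order.} By a {\it decomposition of level} $\mu\ge1$ we mean
an equality
$$
H=A+G,\qquad A=\sum_{i\in J}r_iD_i,\qquad J\subset\{1,\dots,n\},
$$
with three properties: $G$ has order at most $\mu$; each $D_i$ is a polynomial in
$X_i$ of degree $m_i>\mu$ with nonvanishing leading coefficient; and
\begin{equation}\label{ind}
\Gamma^k_{ij}=0\qquad\mbox{for } i,j\in J,\ k\notin\{i,j\} .
\end{equation}
The case $i=j$ is included in (\ref{ind}) and says that $X_ir_i\parallel r_i$. There is
a decomposition with $J=\emptyset$ and $\mu$ equal to the order of $H$. We shall descend
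to level 1.

Take a decomposition of level $\mu\ge1$. By (b), $A$ satisfies both linear equations,
and so does $G$. By (a), the symbol of $G$ is $\sum_jc_j\xi_j^\mu r_j$. We move the
terms $r_jc_jX_j^\mu$ with $j\in J$ into $A$. After shrinking the domain, each remaining
$c_j$ vanishes either identically or nowhere. Let $J'$ be the set of $j$ with
$c_j\ne0$.

By (\ref{ind}) the fields $X_i$, $i\in J$, span an integrable distribution. Let $f$ be a
first integral of it. The values $X_kf$, $k\notin J$, can be prescribed arbitrarily at
any one point. The operator $A$ commutes with $e^{\tau f}$, while
$$
G_\tau=e^{-\tau f}Ge^{\tau f}=\tau^\mu g+O(\tau^{\mu-1}),\qquad
g=\sum_{j\in J'}c_j(X_jf)^\mu r_j .
$$
Conjugating $\langle H,H\rangle=0$, we obtain a polynomial identity in $\tau$:
\begin{equation}\label{tau}
\langle A,A\rangle+2\langle A,G_\tau\rangle+\langle G_\tau,G_\tau\rangle=0 .
\end{equation}

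The operator $\langle G,G\rangle$ has order at most $2\mu-1$. So the coefficient of
$\tau^\mu$ in $\langle G_\tau,G_\tau\rangle$ has order at most $\mu-1$, and by (\ref{tau})
so has $\langle A,g\rangle=\sum_{i\in J}\langle r_iD_i,g\rangle$. The $i$-th summand is a
polynomial in $X_i$. Its coefficient at $X_i^{m_i-1}$ is a nonzero multiple of
$r_i\wedge X_ig$, and $m_i-1\ge\mu$. Leading terms of positive order in different $X_i$
cannot cancel. Therefore
\begin{equation}\label{I}
r_i\wedge X_ig=0\qquad(i\in J).
\end{equation}
By (b) this gives $\langle A,g\rangle=0$. The first two terms of (\ref{tau}) thus have
degree less than $\mu$ in $\tau$. The coefficient of $\tau^{2\mu-1}$ in the third term,
which is given by the Poisson brackets of the symbols, must vanish:
\begin{equation}\label{II}
\sum_{j\in J'}c_j(X_jf)^{\mu-1}\,r_j\wedge X_jg=0 .
\end{equation}

Now let $\mu\ge2$. Fix a point and $j\in J'$. Choose $f$ with $X_jf=1$ and all other
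$X_kf=0$ at that point. There $\ell_k\cdot X_ig=c_j\Gamma^k_{ij}$ for every $i$ and every
$k\ne j$. So (\ref{II}) gives $\Gamma^k_{jj}=0$ for $k\ne j$, and (\ref{I}) gives
$\Gamma^k_{ij}=0$ for $i\in J$, $k\notin\{i,j\}$. By (\ref{cod}), $\Gamma^k_{ji}=0$ as well.

Next take distinct $i,j\in J'$, and choose $X_if=X_jf=1$ with the other values zero. For
$k\notin\{i,j\}$ the component of (\ref{II}) along $r_i\wedge r_k$ is
$c_i(c_i\Gamma^k_{ii}+c_j\Gamma^k_{ij})$. Hence $\Gamma^k_{ij}=0$.

Thus (\ref{ind}) holds for $J\cup J'$. Putting $D_j=c_jX_j^\mu$ for $j\in J'$, we get a
decomposition of level $\mu-1$.

\medskip
{\it Step 3. The first order remainder.} Let $\mu=1$, and let Greek indices run over the
complement of $J$. The operator $\ell_\alpha\cdot H$ equals $c_\alpha X_\alpha$ plus a
function. By nondegeneracy, every $\alpha$ lies in $J'$. For $k\in J$ and any $i$ we have
$$
\ell_k\cdot X_ig=\sum_\alpha c_\alpha(X_\alpha f)\,\Gamma^k_{i\alpha}.
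$$
So (\ref{I}) gives $\Gamma^k_{i\alpha}=0$ for distinct $i,k\in J$, and (\ref{cod}) gives
$\Gamma^k_{\alpha i}=0$. The component of (\ref{II}) along $r_\beta\wedge r_k$ gives
$\Gamma^k_{\beta\alpha}=0$. Together with (\ref{ind}), this shows that Lemma~\ref{L1}
applies to every $k\in J$.

\medskip
{\it Step 4. The separated form.} Renumber so that $J=\{1,\dots,d\}$. For $k\le d$ take
$\Phi_k$ and $V_k$ from Lemma~\ref{L1}. Complete them by $n-d$ independent first integrals
$V_\alpha$ of $X_1,\dots,X_d$, and write $t=(V_\alpha)$. In these coordinates
$X_k\parallel\pa_k$, the $X_\alpha$ span the same space as the $\pa_\alpha$, and
$\Phi_k=\Phi_k(V_k)$. The operator $S_k=\Phi_k\cdot H$ is a polynomial in $\pa_k$ of degree
$m_k\ge2$.

By (\ref{ind}), the subspace spanned by $r_1,\dots,r_d$ depends only on $t$. Choose a basis
$\Phi_\alpha(t)$ of its annihilator. Then
$$
S_\alpha=\Phi_\alpha\cdot H=\sum_\beta M_{\alpha\beta}\pa_\beta+\chi_\alpha
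$$
with an invertible matrix $M$ and functions $\chi_\alpha$. By (\ref{com}), $[S_k,S_j]=0$ and
$[S_k,S_\alpha]=0$ for $k,j\le d$. The coefficient of $\pa_k^{m_k-1}\pa_\beta$ in the second
equation gives $\pa_kM_{\alpha\beta}=0$. So we can change the basis $\Phi_\alpha(t)$ to make
$M$ the identity. Now (\ref{com}) reads
$$
\pa_\alpha\chi_\beta-\pa_\beta\chi_\alpha=[S_\alpha,S_\beta]
=(\pa_\alpha\Phi_\beta-\pa_\beta\Phi_\alpha)\cdot H .
$$
By nondegeneracy, $\pa_\alpha\Phi_\beta=\pa_\beta\Phi_\alpha$. Hence $\Phi_\alpha=\pa_\alpha y$,
and all $n$ operators $S_p$ commute. Lemma~\ref{L2} gives (\ref{sepD}).

The construction can be started in any open set, so it succeeds on a dense open set.
\epf

For difference operators the same condition is sufficient. The role of the principal
symbol passes to the extreme shifts.

\begin{teo}\label{T3}
Let $H$ be a nondegenerate system of class {\rm($\Delta$)}. If (\ref{aux}) has two solutions
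$U,\tU\in\F^n$ in general position, then $H$ is separable. The rows $\Phi_p$ are left
eigenvectors of $L$.
\end{teo}

\pf Write $H=\sum_{\gamma\in\Sigma}h_\gamma T^\gamma$ with nonzero columns $h_\gamma$, and put
$\Delta_\gamma U=U(z+\hbar\gamma)-U(z)$. The two equations say that
\begin{equation}\label{par}
h_\gamma\wedge\Delta_\gamma U=h_\gamma\wedge\Delta_\gamma\tU=0 .
\end{equation}
For $\gamma\ne0$ we have $\Delta_\gamma U\ne0$, by (\ref{per}) and the independence of the $U_a$.

\medskip
{\it Step 1. The extreme shifts.} Let $\gamma\ne0$ be a vertex of the convex hull of
$\Sigma\cup\{0\}$. The only way to write $2\gamma$ as a sum of two elements of $\Sigma$ is
$\gamma+\gamma$. Hence commutativity gives $h_\gamma(z)\wedge h_\gamma(z+\hbar\gamma)=0$.

Let $r$ be $h_\gamma$ divided by one of its nonzero entries. Then $r$ has period $\hbar\gamma$,
and by (\ref{par}) so have $r\wedge U$ and $r\wedge\tU$. From (\ref{per}) we get
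$$
\pa_\gamma r=0,\qquad r\wedge\pa_\gamma U=r\wedge\pa_\gamma\tU=0 .
$$
So $\pa_\gamma U$ is an eigenvector of $L$, and its direction is constant along $\pa_\gamma$.

The spectrum of $L$ is simple. Therefore the nonzero vertices lie on $l\le n$ lines spanned by
independent primitive vectors $e_1,\dots,e_l\in\Z^n$, and $\Sigma$ lies in the span of these
vectors. For $i\le l$ we take $X_i=\pa_{e_i}$ and $r_i=X_iU$. We have shown that
$X_ir_i\parallel r_i$. These fields commute, so $\Gamma^k_{ij}=\Gamma^k_{ji}$ for $i,j\le l$. By
(\ref{cod}), $\Gamma^k_{ij}=0$ for $i,j\le l$ and $k\notin\{i,j\}$.

It follows that the span of $r_1,\dots,r_l$ is constant along $X_1,\dots,X_l$. Suppose $l<n$, and
let $\varphi$ be a row of the reduced echelon basis of its annihilator. Then $X_i\varphi=0$ and
$X_i(\varphi\cdot U)=0$ for $i\le l$. So $\varphi\cdot\Delta_\gamma U=0$ for all $\gamma\in\Sigma$, and
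by (\ref{par}) $\varphi\cdot H$ is a function. This contradicts nondegeneracy, so $l=n$.

Let $V_i$ be a nonzero integer linear form vanishing on all $e_j$, $j\ne i$. By Lemma~\ref{L1}, the
row
$$
P_i=(\Phi_i,\ \Phi_i\cdot U,\ \Phi_i\cdot\tU)\in\F^{n+2}
$$
depends only on $V_i$.

\medskip
{\it Step 2. There are no mixed shifts.} Suppose that $\Sigma$ contains $\gamma=\sum_i\gamma^ie_i$ with,
say, $\gamma^1\gamma^2\ne0$. Consider the columns $\pi=(U,-1,0)$ and $\tilde\pi=(\tU,0,-1)$. They satisfy
$P_i\cdot\pi=P_i\cdot\tilde\pi=0$.

By (\ref{par}), $\Delta_\gamma\tU=\sigma\Delta_\gamma U$ for some $\sigma\in\F$. So the nonzero column
$\tilde\pi(z)-\sigma(z)\pi(z)$ equals $\tilde\pi(z+\hbar\gamma)-\sigma(z)\pi(z+\hbar\gamma)$. It annihilates
every $P_i(z)$ and every $P_i^+(z)=P_i(z+\hbar\gamma)$. Hence
$$
\det(P_1,P_1^+,P_2,P_2^+,P_3,\dots,P_n)=0 .
$$

Fix generic values of $V_2,\dots,V_n$. As a function of its first two rows, the determinant is
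$\alpha\wedge\beta$ for some constant linear forms $\alpha,\beta$. Thus either $\beta(P_1)=0$, or
$\alpha(P_1)/\beta(P_1)$ has period $\hbar\gamma^1e_1$ and is constant by (\ref{per}). In both cases the
determinant stays zero when $P_1^+$ is replaced by $X_1P_1$. The same argument in the variable $V_2$ gives
$$
\det(P_1,X_1P_1,P_2,X_2P_2,P_3,\dots,P_n)=0 .
$$

But these $n+2$ rows are independent. The rows $P_i$ are independent and annihilate $\pi$ and
$\tilde\pi$, while
$$
(X_iP_i\cdot\pi,\ X_iP_i\cdot\tilde\pi)=-(\Phi_i\cdot r_i)\,(1,\la_i)
$$
and $\la_1\ne\la_2$. This contradiction shows that every $\gamma\in\Sigma$ is a multiple of some $e_j$.

\medskip
{\it Step 3. The separated form.} If $\gamma\ne0$ is a multiple of $e_j$ and $i\ne j$, then
$\Phi_i\cdot\Delta_\gamma U=\Delta_\gamma(\Phi_i\cdot U)=0$. So $\Phi_i\cdot h_\gamma=0$, and
$$
S_i=\Phi_i\cdot H=\sum_kM_{ik},\qquad M_{ik}=s_{ik}T^{ke_i} .
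$$
By (\ref{com}) the $S_i$ commute. For $i\ne j$ the shifts $ke_i+k'e_j$ are all distinct, so every $M_{ik}$
commutes with every $M_{jk'}$.

Let $\nu_i$ be the greatest common divisor of the $k$ with $s_{ik}\ne0$. It is positive by nondegeneracy.
Let $Y_i$ be a product of integer powers of the nonzero $M_{ik}$ whose total shift is $\nu_ie_i$. The $Y_i$
commute. For $s_{ik}\ne0$, the operator $M_{ik}Y_i^{-k/\nu_i}$ is a function that commutes with all $Y_j$,
$j\ne i$. By (\ref{per}) it depends only on $V_i$. This is (\ref{sepDel}).
\epf

By Theorems~\ref{T1}--\ref{T3}, a nondegenerate system is separable (generically and locally, in class (D))
if and only if the linear equation $\langle H,U\rangle=0$ has a pair of solutions in general position.

For the Vandermonde matrix, which occurs in the FBA for $gl(2)$, the second solution can be expressed through
the first. The result is an operator counterpart of the conditions of \cite{Mag}.

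\begin{cor}\label{C1}
Let $H$ be nondegenerate, and let $U_1,\dots,U_n$ be independent functions. Put
\begin{equation}\label{pol}
\tU_a=U_{a+1}+U_1U_a,\qquad U_{n+1}=0 .
\end{equation}
Then $\langle H,U\rangle=\langle H,\tU\rangle=0$ if and only if $H$ takes the form (\ref{st}) in the roots $v_i$
of $B(v)=v^n-\sum_aU_av^{n-a}$, with $\Phi_i=(v_i^{n-1},\dots,v_i,1)$. In class {\rm(D)} this is meant near a
generic point. In class {\rm($\Delta$)} it means (\ref{sepDel}) with $v_i$ a function of $V_i$.
\end{cor}

\pf We have $v^{n+1}-\sum_a\tU_av^{n-a}=(v+U_1)B(v)$. Hence $\Phi_i\cdot U=v_i^n$ and
$\Phi_i\cdot\tU=v_i^{n+1}$, and the ``if'' part follows as in Theorem~\ref{T1}. Differentiation gives
$$
\Phi_i\cdot dU=B'(v_i)\,dv_i,\qquad \Phi_i\cdot d\tU=(v_i+U_1)B'(v_i)\,dv_i .
$$
So the pair is in general position, with $\la_i=v_i+U_1$, $\ell_i\parallel\Phi_i$ and
$X_i\parallel\pa/\pa v_i$. In class ($\Delta$) we apply Theorem~\ref{T3}. In class (D), Steps 2 and 3 of
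Theorem~\ref{T2} show that each $\Phi_i\cdot H$ is a polynomial in $X_i$ of positive degree. Then (\ref{com}) and
Lemma~\ref{L2} apply to all $n$ rows.
\epf

\section{Integral transformations}\label{IT}

Now let the $H_a$ be commuting differential operators in variables $x$. Let $Q_1,\dots,Q_n$ be another commuting
family, and let $K(x,z)$ be a joint eigenfunction:
$$
Q_aK=w_a(z)K,\qquad \det(\pa w/\pa z)\ne0 .
$$
We assume that $K(\cdot,z)\ne0$ for generic $z$. It may be a distribution in $x$.

We call $K$ {\it admissible} if $H_aK=\hat H_aK$, where the $\hat H_a$ act on $z$ and belong to class (D), or to class
($\Delta$) with $w_a\in\F$. Let $R_a$ be the formal transpose of $\hat H_a$. The substitution
$$
\psi(x)=\int K(x,z)\phi(z)\,dz
$$
leads from (\ref{sys}) to the transformed system $R_a\phi=\epsilon_a\phi$. As in \cite{LS}, the choice of a contour
without boundary terms is a separate matter. Our statement concerns the operators $R_a$.

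Let $\mathcal M$ be the space of all $DK$, where $D$ acts on $z$ and belongs to the class in question. The map
$D\mapsto DK$ is injective. In class (D), $DK=0$ implies $[D,w_a]K=(Q_a-w_a)DK=0$. If $D\ne0$, repeated commutators
produce a nonzero function that annihilates $K$, which is impossible. In class ($\Delta$), the functions
$K(\cdot,z+\hbar\gamma)$ have distinct joint eigenvalues for generic $z$ by (\ref{per}), so they are independent.

Every function $u(z)$ therefore defines an operator $DK\mapsto DuK$ on $\mathcal M$. We call it the {\it function of $Q$
with eigenvalue $u$}. A differential operator $U$ in $x$ with $UK=uK$ acts on $\mathcal M$ in exactly this way.

\begin{teo}\label{T4}
Let $K$ be admissible, and let $R=(R_a)$ be nondegenerate. The transformed system is separable (generically and locally,
in class {\rm(D)}) if and only if (\ref{aux}) has two solutions $U,\tU$ on $\mathcal M$ that are functions of $Q$ with
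eigenvalues in general position.
\end{teo}

\pf We have $H_a(DK)=D\hat H_aK$. So $H_a$ and the functions of $Q$ act on $\mathcal M$ as right multiplications by
$\hat H_a$ and by $u$. Right multiplication reverses products, and so does transposition. Hence the correspondence
$R_a\mapsto H_a$, $u\mapsto U$ preserves commutators, and it is injective. Thus the $R_a$ commute, and
$\langle H,U\rangle=0$ on $\mathcal M$ if and only if $\langle R,u\rangle=0$. It remains to apply
Theorems~\ref{T1}--\ref{T3} to $R$.
\epf

In practice one looks for mutually commuting differential operators $U_a,\tU_a$ that solve (\ref{aux}), and takes $Q=U$.
The commutators are computed in the original variables. The separated variables and the St\"ackel matrix are then found
from the eigenvalues alone, without computing $R$.

Admissibility in class (D) can also be tested by commutators. Suppose that $w=z$, that $K$ is holomorphic, and that the
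multiples of $K(\cdot,z)$ are the only holomorphic solutions of $Q\psi=z\psi$. If all $(m+1)$-fold commutators of $H_a$ with
the $Q_b$ vanish, then $\hat H_a$ exists and has order at most $m$.

Indeed, $\chi=H_aK$ is annihilated by $(Q-z)^\alpha$ for all multi-indices with $|\alpha|=m+1$. So
$(Q-z)^\alpha\chi=\alpha!\,c_\alpha(z)K$ for $|\alpha|=m$. For $|\alpha|=|\beta|$ we have
$(Q-z)^\alpha\pa_z^\beta K=\alpha!\,\delta_{\alpha\beta}K$. Therefore $\chi-\sum_{|\alpha|=m}c_\alpha\pa_z^\alpha K$ is
annihilated by all $(Q-z)^\alpha$ with $|\alpha|=m$, and we descend in $m$.

\section{Examples}

The separations in the first two examples are known. They are included to show how the criterion finds them.

\subsection{A second order system with non-coordinate SoV}

Put $\mathsf e=x_2^2\pa_{x_2}$, $\mathsf h=x_2\pa_{x_2}$ and $\mathsf f=\pa_{x_2}$, so that
$[\mathsf f,\mathsf e]=2\mathsf h$ and $[\mathsf h,\mathsf e]=\mathsf e$. Up to a factor in $H_2$, the first example of
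\cite{LS} is
$$
H_1=\pa_{x_1}^2+\mathsf f+\mu(x_1^2+\mathsf e),\qquad
H_2=2\mathsf h\,\pa_{x_1}-x_1\mathsf f+\mu x_1\mathsf e .
$$
Take $U=(x_1,\mathsf e)$. Formula (\ref{pol}) gives $\tU=(x_1^2+\mathsf e,\,x_1\mathsf e)$. Both columns are solutions:
$$
[H_1,U_2]=[H_2,U_1]=2\mathsf h,\qquad
[H_1,\tU_2]=[H_2,\tU_1]=2\mathsf e\,\pa_{x_1}+2x_1\mathsf h .
$$
The kernel $K=\delta(x_1-z_1)\,z_2^{-1}e^{-z_2/x_2}$ is admissible. It sends $\mathsf e,\mathsf h,\mathsf f$ to
$z_2$, $z_2\pa_{z_2}$, $z_2\pa_{z_2}^2$. By Corollary~\ref{C1}, the variables separate in the roots of $v^2-z_1v-z_2$.
Substituting $z_1=v_1+v_2$ and $z_2=-v_1v_2$, we find
$$
v_iR_1+R_2=v_i\pa_{v_i}^2+\mu v_i^3,\qquad i=1,2 .
$$

\subsection{Quantum Goryachev--Chaplygin gyrostat}

Let $J_a$ be the angular momentum operators on the sphere $x_1^2+x_2^2+x_3^2=1$. Put
$$
U=\bigl(2J_3,\ J_1^2+J_2^2+\tfrac14\bigr),\qquad W=(-2x_1,\ x_3J_1+J_1x_3),
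$$
and define $\tU$ by (\ref{pol}). Up to normalization, the two integrals of the gyrostat form the column
$$
H=\tU+\kappa U+\beta W ,
$$
and they commute for all constants $\kappa,\beta$ \cite{Kom,KZ}. The coefficients of $\kappa\beta$ and of $\beta$ in
$\langle H,H\rangle=0$ give $\langle W,U\rangle=\langle W,\tU\rangle=0$. So $U$ and $\tU$ both solve (\ref{aux}). The pair
required by the criterion is supplied by the dependence of the integrals on the coupling constants.

Take $K=P_j^m(\cos\vartheta)e^{im\varphi}$ with $z=(j,m)$. The recurrence relations for the Legendre functions show that $K$
is admissible in class ($\Delta$) with rational coefficients. The roots of $B$ are $v_{1,2}=m\pm(j+\frac12)$, and the
recurrence relations give
$$
-2x_1K=\frac1{v_1-v_2}(E_1-E_2)K,\qquad E_i=T_i+\bigl((v_i-1)^2-\tfrac14\bigr)T_i^{-1},
$$
where $T_i$ raises $v_i$ by 2. The operator $W_2$ changes $m$ by $\pm1$, so its action is determined from that of $W_1$ by
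(\ref{par}). For $\beta\ne0$ the system is nondegenerate. The transformed system has the solutions
$\phi=(v_1-v_2)\phi_1(v_1)\phi_2(v_2)$, where
$$
\beta\Bigl[\phi_i(v-2)+\bigl((v+1)^2-\tfrac14\bigr)\phi_i(v+2)\Bigr]
=(\epsilon_1v+\epsilon_2-v^3-\kappa v^2)\,\phi_i(v).
$$
No $R$-matrix has been used.

\subsection{Systems that fail the criterion}

One solution is not enough, in any dimension and for any order $m\ge2$. For $c\ne0$ put
$$
H_a=\pa_{z_a}^m+z_a+c\,(\delta_{a1}\pa_{z_2}+\delta_{a2}\pa_{z_1}),\qquad a=1,\dots,n .
$$
These operators commute and are nondegenerate, and $U=z$ solves (\ref{aux}).

Let $U$ be any solution in functions. The terms of order $m-1$ give $U_a=U_a(z_a)$. The equation with $(a,b)=(1,2)$ then gives
$U_1'=U_2'$. So $L$ has a multiple eigenvalue for every pair of solutions. By Theorem~\ref{T1}, no change of coordinates
separates this system. Thus the equation of \cite{LS} alone does not imply separation in the representation where $U$ is diagonal.

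General position cannot be replaced by a large number of solutions either. For $H=(2\pa_{z_1}\pa_{z_2},\ \pa_{z_1}^2)$ the solutions
are
$$
U=\bigl(z_1f'(z_2)+g(z_2),\ f(z_2)\bigr)
$$
with arbitrary $f$ and $g$. Their Jacobian matrices are triangular with equal diagonal entries. So no pair is in general position,
and the system cannot be brought to the form (\ref{sepD}).

\section{Conclusion}

The three problems of \cite{LS} are solved for systems that are differential or difference operators in the representation defined
by the auxiliary operators. In $n$ dimensions the auxiliary equation is $[H_a,U_b]=[H_b,U_a]$. Separation is equivalent to the
existence of two solutions in general position, and all solutions are then $U=\Phi^{-1}q$. The conventional SoV and the difference
equations of the FBA obey the same criterion.

The following questions are not treated here:
\begin{enumerate}
\item separated equations that are nonlinear in the $\epsilon_a$, as in the FBA of higher rank or in non-orthogonal SoV before the
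ignorable coordinates are eliminated;
\item pairs for which $L$ has Jordan blocks, where one may expect higher order versions of the systems of \cite{BKM};
\item transformed operators outside the classes (D) and ($\Delta$), and the convergence of the integral transformation;
\item a systematic search for the commuting family $Q$.
\end{enumerate}

\end{document}
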